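\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\RC}{C_{\mathrm{RC}}}
\newcommand{\QL}{C_{\mathrm{ql}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{$\mathrm C^*$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
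\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Approximate support expansion and multipliers of ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be the ideal of ghosts in the \cstar-algebra $\RC$ generated by the uniformly row and column finite matrices. Manuilov introduced several enlargements of $\RC$, and Nishikawa distinguished all of them except the multiplier algebra $M(I)$. We settle this case: $M(I)$ is not isomorphic to any of the others, and in particular it is strictly larger than $\RC$. Every separable \cstar-algebra embeds into $M(I)$. The main tool is an approximate form of support expansion, which also shows that an algebra of block band matrices embeds into $\RC$ exactly when its blocks grow at most linearly, and into $M(I)$ exactly when they grow at most exponentially.
\end{abstract}

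\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about $\RC$, the norm closure of the bounded matrices with a uniformly bounded number of nonzero entries in each row and column, and about the multipliers of its ideal $I$ of ghosts. Manuilov \cite{Man} introduced $\RC$ together with several variants, one of which is $M(I)$. Nishikawa \cite{Nis} recently compared these algebras and distinguished them by embeddability properties. The exception was $M(I)$, whose position was left open. We show that it differs from all the others, even up to isomorphism.

Our point of view comes from Braga, Eisner, and Sherman \cite{BES}, who sort operators by the rate at which they enlarge the supports of vectors. They showed that on $L^2(\R)$ these rates yield a very large poset of \cstar-algebras, whereas on $\ell^2$ they yield only four, with $\RC$ corresponding to linear rates. We stay on $\ell^2$, but allow a small error in norm before measuring a support. Rates of growth then carry information again. The multipliers of $I$ turn out to have linear rates in this weaker sense, and this restricts which algebras $M(I)$ can contain.

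We now give the definitions and statements. Write $\ell^2=\ell^2(\N)$, with standard basis $(\delta_x)$, and let $\chi_A$ be the projection onto $\ell^2(A)$. A subset of $\N\times\N$ has \emph{width at most $N$} if it meets each row and each column in at most $N$ points. A matrix is \emph{$N$-sparse} if its support has width at most $N$. The algebras under discussion are the following.
\begin{itemize}
\item $\RC$ is the norm closure of the operators that are $N$-sparse for some $N$.
\item $I$ is the ideal of $\RC$ consisting of its \emph{ghosts}, i.e., of its elements whose matrices lie in $c_0(\N\times\N)$. It contains the compact operators, so
\[M(I)=\{a\in\cB(\ell^2): aI\subseteq I\text{ and }Ia\subseteq I\}.\]
\item $\QL$ consists of the operators $a$ such that for each $\eps>0$ there is $\Sigma\subseteq\N\times\N$ of finite width with $\|\chi_Aa\chi_B\|\le\eps$ whenever $A\times B$ misses $\Sigma$.
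\item $Q$ consists of the operators $a$ such that for each $\eps>0$ there is $N$ for which every row and every column of $a$ is within $\eps$ of a vector with at most $N$ nonzero entries.
\end{itemize}
The first and third are the uniform Roe algebra and the quasi-local algebra of the largest uniformly locally finite coarse structure on $\N$. Nishikawa proved that
\[\RC\subsetneq\QL\subsetneq Q\qquad\text{and}\qquad \RC\subseteq M(I)\subseteq Q,\]
and that Manuilov's remaining variant coincides with $\RC$ (see Theorem \ref{ThmNis}). Here is our main result.

\begin{theoremi}[Proved as Theorem \ref{ThmPosition}]\label{ThmA}
We have $\RC\subsetneq M(I)\subsetneq Q$ and $\QL\not\subseteq M(I)$. Moreover, $M(I)$ does not embed into $\RC$, and neither $\QL$ nor $Q$ embeds into $M(I)$.
\end{theoremi}

Nishikawa also showed that every separable \cstar-algebra embeds into $\QL$ \cite[Theorem C]{Nis}. The target can be made smaller: by Theorem \ref{ThmA}, the next algebra does not even contain a copy of $\QL$.

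\begin{theoremi}[Proved as Theorem \ref{ThmUniversal}]\label{ThmB}
Every separable \cstar-algebra embeds into $M(I)\cap\QL$.
\end{theoremi}

Both theorems come from block band matrices. Given a sequence $d=(d_n)$ of positive integers, let $H_n=\C^{d_n}$, let $H=\bigoplus_nH_n$, and let $e_n$ be the projection onto $H_n$. An operator $a\in\cB(H)$ is \emph{banded} if there is $j$ such that $e_kae_n=0$ whenever $|k-n|>j$. Denote the norm closure of the banded operators by $\fB(d)$. Our last result determines the rates of growth that $\RC$ and $M(I)$ can accommodate.

\begin{theoremi}[Proved as Theorem \ref{ThmGrowth}]\label{ThmC}
Let $d$ be nondecreasing.
\begin{enumerate}
\item $\fB(d)$ embeds into $M(I)$ if and only if $\log d_n=O(n)$.
\item $\fB(d)$ embeds into $\RC$ if and only if $d_n=O(n)$.
\end{enumerate}
\end{theoremi}

The multipliers that we construct act on random subspaces. Ozawa \cite{Oza} showed that operators on such subspaces are quasi-local. Nishikawa \cite[Theorem A]{Nis} showed that they can be approximated by sparse matrices when the dimension is a small multiple of the logarithm of the ambient dimension, and deduced that $\prod_nM_n$ embeds into $\RC$. Section \ref{SecGauss} adapts his discretization so that it covers every multiple of the logarithm and all subspaces of that dimension at once. The new ingredient is a converse (Proposition \ref{PropSee}): on a random subspace, a ghost in $\RC$ is small outside a part of logarithmic rank. Thus every operator on the random subspace becomes approximable once it is multiplied by a ghost.

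Two questions are not answered here; they are recorded in Remark \ref{RemOpen}. Throughout, $\N=\{1,2,\dots\}$ and $[L]=\{1,\dots,L\}$. An embedding is an injective $*$-homomorphism, not necessarily unital or normal. The four algebras above are invariant under permutations of $\N$, so we freely replace $\N$ by other countably infinite sets.

\section{Some lemmas about approximate support}\label{SecPrelim}

For a matrix $b=[b_{xy}]$, let $\|b\|_S$ be the supremum of the $\ell^1$ norms of its rows and columns. By the Schur test, $\|b\|\le\|b\|_S$. We rely on the following result, whose first part rests on a theorem of Kyng, Luh, and Song \cite{KLS}.

\begin{theorem}[{\cite[Theorem B]{Nis}}]\label{ThmNis}
${}$
\begin{enumerate}
\item Every matrix with $\|b\|_S<\infty$ belongs to $\RC$.
\item We have $\RC\subsetneq\QL\subsetneq Q$ and $M(I)\subseteq Q$.
\end{enumerate}
\end{theorem}

For $\eps=0$, the next definition gives the support expansion sequence of \cite{BES}.

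\begin{definition}
For $\xi\in\ell^2$ and $\eps>0$, let
\[|\xi|_\eps=\min\{|\supp\eta|:\|\xi-\eta\|\le\eps\}.\]
The \emph{$\eps$-support expansion} of $a\in\cB(\ell^2)$ is the sequence
\[\Phi^\eps_a(s)=\sup\{|a\xi|_\eps:\|\xi\|\le1\text{ and }|\supp\xi|\le s\},\qquad s=0,1,2,\dots.\]
We denote by $\cE$ the set of all $a$ such that for each $\eps>0$ there is $\lambda$ with $\Phi_a^\eps(s),\Phi^\eps_{a^*}(s)\le\lambda s$ for all $s$.
\end{definition}

\begin{lemma}\label{LemBasic}
Let $\xi,\eta\in\ell^2$, $a\in\cB(\ell^2)$, and $\eps,\delta>0$.
\begin{enumerate}
\item $|\xi+\eta|_{\eps+\delta}\le|\xi|_\eps+|\eta|_\delta$, and each set $\{\zeta:|\zeta|_\eps\le N\}$ is norm closed.
\item If $\|a\|\le1$ and $\|\xi\|\le1$, then $|a\xi|_{\eps+\delta}\le\Phi_a^\delta(|\xi|_\eps)$.
\item If $a\in Q$, then $\Phi_a^\eps(s)<\infty$ for all $s$.
\item $\RC\subseteq\QL\subseteq\cE$.
\end{enumerate}
\end{lemma}

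\begin{proof}
The distance from $\xi$ to the vectors with at most $N$ nonzero entries is attained by keeping the $N$ largest entries of $\xi$. This gives (1) and (2). For (3), approximate each of the relevant columns within $\eps/s$ to get $\Phi_a^\eps(s)\le s\,\Phi_a^{\eps/s}(1)$. For (4), let $\Sigma$ of width at most $N$ witness that $a\in\QL$ for a given $\eps$. If $\xi$ is supported on $B$, then up to an error $\eps\|\xi\|$ the vector $a\xi$ is supported on $\{x:(x,y)\in\Sigma\text{ for some }y\in B\}$. This set has at most $N|B|$ points.
\end{proof}

We will also use a standard consequence of the existence of expanders and the expander mixing lemma \cite{HLW}.

\begin{fact}\label{FactExp}
For each $\delta>0$ there is $N$ such that, for every finite set $Z$, some $\Sigma\subseteq Z\times Z$ of width at most $N$ meets $A\times B$ whenever $A,B\subseteq Z$ and $|A|,|B|\ge\delta|Z|$.
\end{fact}

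\section{Operators with linear approximate support expansion}\label{SecLinear}

In this section we show that $M(I)\subseteq\cE$, and that inside $\cE$ the existence of an embedding forces an inclusion.

\subsection{The support expansion of a multiplier}
The idea is that, apart from a few large entries, every vector is the image of itself under a ghost. The device of sorting the entries into blocks is borrowed from compressed sensing \cite{CRT}.

\begin{theorem}\label{ThmLinear}
$M(I)\subseteq\cE$.
\end{theorem}

\begin{proof}
Suppose not. As $M(I)$ is self-adjoint, there are $a\in M(I)$ and $\eps>0$ such that $\Phi_a^\eps(s)/s$ is unbounded. By Theorem \ref{ThmNis} and Lemma \ref{LemBasic}(3), $\Phi_a^{\eps/2}$ takes finite values. So we can recursively choose finitely supported nonzero vectors $\xi_k$ of norm at most $1$ such that, with $F_k=\bigcup_{i<k}\supp\xi_i$,
\begin{equation}\label{EqBad}
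|a\xi_k|_\eps>\big(k+\Phi_a^{\eps/2}(|F_k|+k)\big)\,|\supp\xi_k|.
\end{equation}

List the points of $S_k=\supp\xi_k\setminus F_k$ so that $|\xi_k|$ is nonincreasing, and cut the list into consecutive blocks $B_1,B_2,\dots$ of size $k$, the last one possibly shorter. Define a matrix $c_k$ on $S_k$ by
\[(c_k)_{xy}=\frac{\xi_k(x)}{k\,\xi_k(y)}\qquad\text{for }x\in B_{i+1}\text{ and }y\in B_i,\]
with all other entries zero. Its entries have modulus at most $1/k$, and $\|c_k\|_S\le1$. The sets $S_k$ are finite and disjoint, so $c=\bigoplus_kc_k$ belongs to $I$ by Theorem \ref{ThmNis}(1). By construction,
\[\xi_k=\zeta_k+c\chi_{S_k}\xi_k,\]
where $\zeta_k$ is the restriction of $\xi_k$ to $F_k\cup B_1$.

Since $ac\in I$, there is an $N$-sparse $b$ with $\|ac-b\|\le\eps/2$. Hence
\[|a\xi_k|_\eps\le|a\zeta_k|_{\eps/2}+|ac\chi_{S_k}\xi_k|_{\eps/2}\le\Phi_a^{\eps/2}(|F_k|+k)+N|\supp\xi_k|.\]
For $k\ge N$ this contradicts \eqref{EqBad}.
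\end{proof}

\subsection{Embeddings and inclusions}
As in the rigidity theory of uniform Roe algebras (e.g., \cite{BFV}), we study an embedding through an isometry that implements it on the compact operators.

\begin{theorem}\label{ThmRigid}
Let $A,B\subseteq\cB(\ell^2)$ be \cstar-algebras containing $\RC$, and suppose that $B\subseteq\cE$. Then $A$ embeds into $B$ if and only if $A\subseteq B$.
\end{theorem}

\begin{proof}
Let $\pi\colon A\to B$ be an embedding, and let $(e_{xy})$ be the matrix units. Pick a unit vector $w$ in the range of $\pi(e_{11})$. The vectors $w_x=\pi(e_{x1})w$ are orthonormal, so $U\delta_x=w_x$ defines an isometry. For $a\in A$ the series $ae_{y1}=\sum_xa_{xy}e_{x1}$ converges in norm, and therefore $\pi(a)U=Ua$.

We claim that $\sup_x|w_x|_\eps<\infty$ for each $\eps>0$. Otherwise there are distinct indices $y_1,x_1,y_2,x_2,\dots$ with $|w_{x_k}|_\eps>k|w_{y_k}|_{\eps/2}$. The partial permutation $v=\sum_ke_{x_ky_k}$ lies in $A$, and $\pi(v)w_{y_k}=w_{x_k}$. Since $\pi(v)\in\cE$, Lemma \ref{LemBasic}(2) gives $\lambda$ with $|w_{x_k}|_\eps\le\lambda|w_{y_k}|_{\eps/2}$ for all $k$, which is absurd.

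As $w_x\to0$ weakly, there are $t_1<t_2<\cdots$ and disjoint finite sets $D_k$ with $\|w_{t_k}-\chi_{D_k}w_{t_k}\|\le2^{-k}$. Let $\iota\delta_k=\delta_{t_k}$ and $W=U\iota$. Up to a compact operator, $W$ is the matrix with the disjointly supported columns $\chi_{D_k}w_{t_k}$. By the claim, these columns can be truncated to a bounded number of entries with error at most $\eps$ in each. As the supports are disjoint, this changes the matrix by at most $\eps$ in norm and makes it sparse. So $W\in\RC$. Finally, $\iota\in\RC$, and for $a\in A$ we get
\[a=W^*\pi(\iota a\iota^*)W\in B.\qedhere\]
\end{proof}

\section{Block band algebras, the Gaussian model}\label{SecGauss}

This section constructs multipliers of $I$. The relevant ideal of $\fB(d)$ is the following one.

\begin{definition}
Let $\fJ(d)$ be the norm closure of the banded operators $a$ for which there is $K$ with $\rank(e_kae_n)\le Kn$ for all $k$ and $n$.
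\end{definition}

It is immediate that $\fJ(d)$ is a closed ideal of $\fB(d)$. The section is devoted to the next theorem.

\begin{theorem}\label{ThmModel}
Suppose that $\log d_n=O(n)$. Then there is an isometry $V\colon H\to\ell^2$ such that
\begin{enumerate}
\item $V\fJ(d)V^*\subseteq I$ and $V^*IV\subseteq\fJ(d)$,
\item $V\fB(d)V^*\subseteq M(I)\cap\QL$, and
\item for $a\in\fB(d)$, we have $VaV^*\in\RC$ if and only if $a\in\fJ(d)$.
\end{enumerate}
\end{theorem}

Fix an integer $D\ge2$ with $d_n\le D^n$ for all $n$. Put $R=D^4$ and $m_n=R^n$, so that $d_n\le m_n^{1/4}$. Let $X$ be the disjoint union of sets $X_n$ with $|X_n|=m_n$. For $x\in X_n$, let $\gamma_x$ be a standard Gaussian vector in $\R^{d_n}$, all of them independent, and define
\[G_n\colon H_n\to\ell^2(X_n),\qquad(G_n\xi)(x)=m_n^{-1/2}\langle\xi,\gamma_x\rangle.\]

\subsection{Three properties of Gaussian matrices}
By a \emph{matching} we mean a set of ordered pairs in which no point occurs twice.

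We also need to round Gaussian variables. Given $L\ge3$, divide $\R$ into $L$ intervals of equal Gaussian measure. Let $q(i)$ be the conditional mean of a standard Gaussian $\zeta$ on the $i$th interval, and let $\eta_L\in(0,1)$ be the $L^2$ error made by replacing $\zeta$ with this conditional mean. The bounded intervals have total length at most $2\sqrt{2\log L}$, so they contribute at most $8L^{-1}\log L$ to $\eta_L^2$. The two unbounded ones contribute at most $(2\,\E\zeta^4/L)^{1/2}$. Hence
\begin{equation}\label{EqEta}
\eta_L=O(L^{-1/4}).
\end{equation}

\begin{lemma}\label{LemRandom}
Almost surely, the following hold.
\begin{enumerate}
\item $\|G_n^*G_n-1\|\to0$, and there is $K_0$ such that $\|\chi_YG_n\|\le K_0(|Y|/m_n)^{1/4}$ for all $n$ and all $Y\subseteq X_n$.
\item For all large $n$, all integers $r$ with $\log m_n\le r\le m_n$, all real contractions $z$ on $H_n$ of rank at most $r$, and all matchings $M$ in $X_n$,
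\[\sum_{(x,y)\in M}|\langle z\gamma_x,\gamma_y\rangle|\le10\,m_n\sqrt{r\log m_n}.\]
\item For each $L\ge3$, the following holds for all large $n$. If $L^r\le m_n^{1/2}$ and $\Theta\colon\C^r\to H_n$ is a real isometry, then there is $\omega\colon X_n\to[L]^r$, with fibers of size at most $2m_nL^{-r}$, such that $G_n\Theta$ is within $4\eta_L$ in norm of the matrix $[m_n^{-1/2}q(\omega_i(x))]_{x,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_n$. In each case we bound the probability of failure by a summable sequence and apply the Borel--Cantelli lemma. We use that every subset of the unit ball of a $k$-dimensional real normed space contains an $\eta$-net with at most $(3/\eta)^k$ elements, for $0<\eta\le 1$. We also use \cite[Theorem 4.6.1]{Ver}: if an $m\times r$ matrix has independent, identically distributed, centered subgaussian entries of variance $1$, then with probability at least $1-2e^{-t^2}$ its singular values are within $K(\sqrt r+t)$ of $\sqrt m$, where $K$ depends only on the law of the entries.

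(1): The first assertion follows from the estimate just quoted, with $t=m^{1/4}$. For the second, let $|Y|=k\ge1$. Gaussian concentration and \cite[Theorem 7.3.1]{Ver} give
\[\sqrt m\,\|\chi_YG_n\|\le\sqrt k+\sqrt{d_n}+\sqrt{6k\log(em/k)}\]
outside an event of probability $(em/k)^{-3k}$. There are at most $(em/k)^k$ sets of size $k$, and $(em/k)^k\ge em$. So the inequality holds for all $Y$ outside an event of probability $1/m$. Its right-hand side is at most a constant times $\sqrt m\,(k/m)^{1/4}$. The finitely many exceptional $n$ are absorbed into $K_0$.

(2): Fix $r$, $z$, and $M$. Let $\lambda_i$ be the singular values of $z$, and put $\theta^2=(\log m)/(2r)\le1/2$. For $x\ne y$,
\[\E\exp\big(\theta|\langle z\gamma_x,\gamma_y\rangle|\big)\le2\prod_i(1-\theta^2\lambda_i^2)^{-1/2}\le2e^{\theta^2r}=2\sqrt m\le m.\]
The terms indexed by $M$ are independent. Hence their sum exceeds $9m\sqrt{r\log m}$ with probability at most $m^m\exp(-9m\log m/\sqrt2)\le m^{-5m}$. There are at most $m$ values of $r$ and at most $(m+1)^m$ matchings. For each $r$, the admissible $z$ contain an $m^{-2}$-net of size at most $(3m^2)^{\sqrt m}$. So for large $m$ the bound holds on all these nets outside an event of probability $m^{-m}$. Passing from a net to an arbitrary $z$ changes the sum by at most $m^{-2}\sum_x\|\gamma_x\|^2=m^{-1}\tr(G_n^*G_n)$, which is eventually at most $1$ by (1).

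(3): Fix $r$ and $\Theta$. Let $\omega_i(x)$ be the index of the interval containing the $i$th coordinate of $\Theta^*\gamma_x$. The $\omega(x)$ are independent and uniform on $[L]^r$. By Chernoff's inequality, the bound on the fibers fails with probability at most $\sqrt m\exp(-\sqrt m/3)$. The difference between the two matrices has independent, identically distributed, centered subgaussian entries of variance $\eta_L^2/m$, and $r\le\log m$. So for large $m$ its norm exceeds $2\eta_L$ with probability at most $2e^{-c_Lm}$, where $c_L>0$.

The real isometries contain an $\eta_L$-net of size $\exp(O_L(m^{1/4}\log m))$, so we may take a union bound over this net and over $r$. For an arbitrary $\Theta$, use the map $\omega$ of a nearest point of the net. This adds an error of at most $\|G_n\|\eta_L\le2\eta_L$.
\end{proof}

From now on we fix a realization for which Lemma \ref{LemRandom} holds and every $G_n$ is injective. Let
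\[V_n=G_n(G_n^*G_n)^{-1/2}\qquad\text{and}\qquad V=\bigoplus_nV_n\colon H\to\ell^2(X).\]
Then $V$ is an isometry and $\|V_n-G_n\|\to0$. After enlarging $K_0$, we have
\begin{equation}\label{EqFlat}
\|\chi_YV_n\|\le K_0(|Y|/m_n)^{1/4}\qquad\text{for all }n\text{ and }Y\subseteq X_n.
\end{equation}
In particular $\|V^*\delta_x\|\to0$, so the matrix of $VaV^*$ lies in $c_0(X\times X)$ for every $a\in\cB(H)$.

For $a\in\cB(H)$ and $j\in\Z$, we call $a_j=\sum_ne_{n+j}ae_n$ the $j$th \emph{diagonal} of $a$, with the convention that $e_k=0$ for $k\le0$. Its norm is $\sup_n\|e_{n+j}ae_n\|$.

\subsection{Blocks of logarithmic rank}
The rounding in the next proof follows \cite{Nis}. In place of the Ornstein--Uhlenbeck semigroup used there, we use a Riesz product, as is classical in the theory of Sidon sets \cite{Dru}.

\begin{proposition}\label{PropLow}
$V\fJ(d)V^*\subseteq I$.
\end{proposition}

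\begin{proof}
Fix $j\in\Z$, $K\ge1$, and $\eps>0$. We will find $S$ such that, for all large $n$ and all real contractions $z\colon H_n\to H_{n+j}$ of rank at most $Kn$, the matrix $G_{n+j}zG_n^*$ is within $\eps$ of a matrix $b$ with $\|b\|_S\le S$.

This suffices. Indeed, the real and imaginary parts of a contraction of rank $r$ are contractions of rank at most $2r$. So, by Theorem \ref{ThmNis}(1) and since $\|V_n-G_n\|\to0$, we get $VaV^*\in\RC$ whenever $a$ has a single nonzero diagonal and blocks of rank $O(n)$. Such operators span a dense subspace of $\fJ(d)$, and we have seen that the matrix of $VaV^*$ is in $c_0(X\times X)$.

Fix $L\ge3$. For large $n$, the singular value decomposition writes $z$ as a sum of at most $2K\log L+1$ operators $\Theta'\Lambda\Theta^*$ of the following form: $\Theta\colon\C^r\to H_n$ and $\Theta'\colon\C^r\to H_{n+j}$ are real isometries, $r\le n/\log L$, and $\Lambda$ is diagonal with entries $\lambda_i\in[0,1]$. Consider one such summand. Since $R\ge16$, we have $L^r\le e^n\le\min\{m_n,m_{n+j}\}^{1/2}$ for large $n$. Let $\omega$ and $\omega'$ be given by Lemma \ref{LemRandom}(3) for $\Theta$ and $\Theta'$.

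Put $\Omega=[L]^r$. Define $U\colon\C^r\to\ell^2(\Omega)$ and $J\colon\ell^2(\Omega)\to\ell^2(X_n)$ by
\[(U\xi)(\alpha)=L^{-r/2}\sum_i\xi_i\,q(\alpha_i),\qquad(Jf)(x)=(L^r/m_n)^{1/2}f(\omega(x)),\]
and define $J'\colon\ell^2(\Omega)\to\ell^2(X_{n+j})$ from $\omega'$ in the same way. Then $\|U\|\le1$ and $\|J\|,\|J'\|\le\sqrt2$. Also, $JU$ and $J'U$ are the rounded matrices in Lemma \ref{LemRandom}(3). Hence, for large $n$,
\[\|G_{n+j}\Theta'\Lambda\Theta^*G_n^*-J'U\Lambda U^*J^*\|\le16\eta_L.\]

Choose $\rho\in(0,\eta_L]$, depending only on $L$, with $\rho\max_iq(i)^2\le1$. Since $q$ has mean zero, the matrix
\[T_{\alpha\beta}=L^{-r}\prod_{i=1}^r\big(1+\rho\lambda_iq(\alpha_i)q(\beta_i)\big),\qquad\alpha,\beta\in\Omega,\]
is doubly stochastic. Expand the product over the subsets $F$ of $[r]$. The resulting terms are multiples of mutually orthogonal rank one projections, and the term of $F$ has norm at most $\rho^{|F|}$. The empty set contributes the projection $P$ onto the constants, and the singletons together contribute $\rho U\Lambda U^*$. Thus $T_0=(T-P)/\rho$ satisfies
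\[\|U\Lambda U^*-T_0\|\le\rho\qquad\text{and}\qquad\|T_0\|_S\le2/\rho.\]
The bounds on the fibers of $\omega$ and $\omega'$ give $\|J'T_0J^*\|_S\le4R^{|j|/2}/\rho$. Moreover, $J'T_0J^*$ is within $18\eta_L$ of $G_{n+j}\Theta'\Lambda\Theta^*G_n^*$.

Adding up the summands, we approximate $G_{n+j}zG_n^*$ within $18\eta_L(2K\log L+1)$ by a matrix $b$ for which $\|b\|_S$ is bounded independently of $n$ and $z$. By \eqref{EqEta}, this error is less than $\eps$ if $L$ is large.
\end{proof}

\subsection{What a ghost can see}
Support expansion first shows that distant blocks hardly interact.

\begin{lemma}\label{LemBand}
$V^*\RC V\subseteq\fB(d)$.
\end{lemma}

\begin{proof}
Let $b$ be $N$-sparse and let $k<n$. The range of $bV_k$ is supported on a set with at most $Nm_k$ points, so \eqref{EqFlat} gives
\[\|V_n^*bV_k\|\le K_0\|b\|(NR^{k-n})^{1/4}.\]
The same applies to $b^*$. Hence the norms of the diagonals of $V^*bV$ are summable, and $V^*bV\in\fB(d)$.
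\end{proof}

\begin{proposition}\label{PropSee}
$V^*IV\subseteq\fJ(d)$.
\end{proposition}

\begin{proof}
It is enough to treat a positive $h\in I$. Given $\delta>0$, let $f_n$ be the spectral projection of $V_n^*hV_n$ for the interval $(\delta,\infty)$. We first show that $r_n=\rank f_n$ is $O(n)$.

Choose an $N$-sparse $b$ with $\|h-b\|\le\delta/8$. As $h$ is a ghost, for large $n$ we have $|b_{xx}|\le\delta/6$ for all $x\in X_n$. For large $n$ we also have $\|G_n\|^2\le3/2$ and $\|V_n^*hV_n-G_n^*bG_n\|\le\delta/4$. Let $b'$ be the off-diagonal part of $\chi_{X_n}b\chi_{X_n}$. Then $\|V_n^*hV_n-G_n^*b'G_n\|\le\delta/2$, and so
\[\frac{\delta r_n}2\le|\tr(f_nG_n^*b'G_n)|\le\frac{\|b\|}{m_n}\sum_{(x,y)\in\supp b'}|\langle f_n\gamma_x,\gamma_y\rangle|.\]
A pair in $\supp b'$ shares a point with fewer than $4N$ other pairs, so $\supp b'$ is a union of $4N$ matchings. The real and imaginary parts of $f_n$ are contractions of rank at most $2r_n\le m_n$. Thus either $2r_n<\log m_n$, or Lemma \ref{LemRandom}(2) yields
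\[\delta r_n/2\le80N\|b\|\sqrt{2r_n\log m_n}.\]
In both cases $r_n=O(\log m_n)=O(n)$. Therefore $f=\bigoplus_nf_n$ belongs to $\fJ(d)$.

Now let $a=V^*hV$, which lies in $\fB(d)$ by Lemma \ref{LemBand}, and fix $\eps>0$. Taking Fej\'er means of the diagonals is a contractive operation, and these means converge in norm on banded operators. So there is $l$ with
\[\Big\|a-\sum_{|j|<l}\Big(1-\frac{|j|}l\Big)a_j\Big\|\le\eps.\]
Take $f$ as above for $\delta=\eps/l$. The diagonal blocks of the positive operator $(1-f)a(1-f)$ have norm at most $\delta$, hence so do all its blocks. Thus $\|(1-f)a_j(1-f)\|\le\delta$ for every $j$, and $\|(1-f)a(1-f)\|\le\eps+l\delta=2\eps$. It follows that $\|a-fa\|\le(2\eps\|a\|)^{1/2}$. Since $fa\in\fJ(d)$ and $\eps$ is arbitrary, $a\in\fJ(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmModel}]
Item (1) consists of Propositions \ref{PropLow} and \ref{PropSee}. For (3), if $VaV^*\in\RC$, then $VaV^*\in I$ because its matrix is in $c_0(X\times X)$. So $a=V^*(VaV^*)V\in\fJ(d)$. The converse is part of (1).

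For (2), let $a\in\fB(d)$ and $c\in I$, and let $(u_i)$ be an approximate unit of $\fJ(d)$. Since $V^*cc^*V\in\fJ(d)$, we have $u_iV^*c\to V^*c$ in norm. Therefore
\[VaV^*c=\lim_i\,(Vau_iV^*)c\in I.\]
Taking adjoints gives $cVaV^*\in I$ as well. So $VaV^*\in M(I)$.

The proof that $VaV^*\in\QL$ is Ozawa's argument \cite{Oza}. We may assume that $a$ is a contraction and that $a=a_j$ for some $j\ge0$. Given $\delta>0$, let $\Sigma_n\subseteq X_n\times X_n$ be given by Fact \ref{FactExp}. Choose surjections $\varphi_n\colon X_{n+j}\to X_n$ whose fibers have $R^j$ points. The set
\[\Sigma=\bigcup_n\{(x,y)\in X_{n+j}\times X_n:(\varphi_n(x),y)\in\Sigma_n\}\]
has finite width. If $A\times B$ misses $\Sigma$, then for each $n$ either $|A\cap X_{n+j}|<\delta m_{n+j}$ or $|B\cap X_n|<\delta m_n$. By \eqref{EqFlat}, $\|\chi_AVaV^*\chi_B\|\le K_0\delta^{1/4}$.
\end{proof}

\section{The position of $M(I)$}\label{SecPosition}

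We can now prove the first two theorems of the introduction. Inflation by a tensor product, which appears in the next proof, is also used in \cite{Nis} to separate the other algebras.

\begin{theorem}[Theorem \ref{ThmA}]\label{ThmPosition}
We have $\RC\subsetneq M(I)\subsetneq Q$ and $\QL\not\subseteq M(I)$. Moreover, $M(I)$ does not embed into $\RC$, and neither $\QL$ nor $Q$ embeds into $M(I)$.
\end{theorem}

\begin{proof}
Apply the construction of Section \ref{SecGauss} with $d_n=2^n$, and let $p=VV^*$. A banded operator whose blocks have rank $O(n)$ has a nonzero kernel in $H_n$ for large $n$, so $1\notin\fJ(d)$. By Theorem \ref{ThmModel}, $p\in M(I)\setminus\RC$.

Next we find an element of $\QL\setminus M(I)$. Let $\hat X_n=X_n\times[n]$ and $\hat X=\bigsqcup_n\hat X_n$. Define an isometry $J\colon\ell^2(X)\to\ell^2(\hat X)$ by
\[J\delta_x=n^{-1/2}\sum_{i=1}^n\delta_{(x,i)}\qquad\text{for }x\in X_n,\]
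and put $\hat p=JpJ^*$. Suppose $Y\subseteq\hat X_n$ and $|Y|<\delta|\hat X_n|$. Then $J^*\chi_YJ$ is a diagonal contraction, and at most $\sqrt\delta\,m_n$ of its entries exceed $\sqrt\delta$. So \eqref{EqFlat} gives
\[\|\chi_YJV_n\|^2\le\sqrt\delta+K_0^2\delta^{1/4}.\]
The operator $\hat p$ is block diagonal with respect to the sets $\hat X_n$. Applying Fact \ref{FactExp} to each of them, we conclude that $\hat p\in\QL$.

Suppose that $\hat p\in M(I)$. We have $JJ^*\in I$ by Theorem \ref{ThmNis}(1), so $\hat p=\hat pJJ^*\in\RC$. Given $\eps>0$, take an $N$-sparse $b$ with $\|\hat p-b\|\le\eps$. Replacing $b$ by its block diagonal part, we may assume that it leaves each $\ell^2(\hat X_n)$ invariant. Then $\|J^*bJ\|_S\le N\|b\|$ and $\|p-J^*bJ\|\le\eps$. Theorem \ref{ThmNis}(1) now gives $p\in\RC$, a contradiction.

So $\QL\not\subseteq M(I)$. Since $\QL$ and $M(I)$ are contained in $Q$, it follows that $M(I)\subsetneq Q$. Finally, $\RC\subseteq M(I)\subseteq\cE$ by Theorem \ref{ThmLinear}, so the statements about embeddings follow from Theorem \ref{ThmRigid}.
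\end{proof}

For separable algebras we use block tridiagonalization. This is also how \cite{Nis} treats $\QL$, and the method is credited there to Voiculescu.

\begin{theorem}[Theorem \ref{ThmB}]\label{ThmUniversal}
Every separable \cstar-algebra embeds into $M(I)\cap\QL$.
\end{theorem}

\begin{proof}
Represent the algebra faithfully on a separable Hilbert space. Let $(a_i)$ be a dense sequence in the algebra and let $(\xi_n)$ be a dense sequence of vectors. Put $F_0=\{0\}$, and let $F_n$ be the span of $F_{n-1}$, the vector $\xi_n$, and the spaces $a_iF_{n-i}$ and $a_i^*F_{n-i}$ for $1\le i<n$. Then
\[\dim F_n\le1+\dim F_{n-1}+2\sum_{k<n}\dim F_k,\]
so $\dim F_n\le5^{n-1}$ by induction. Both $a_i$ and $a_i^*$ map $F_k$ into $F_{k+i}$. Hence $a_i$ is banded with respect to the decomposition into the spaces $F_n\ominus F_{n-1}$. Enlarging the $n$th summand to dimension $5^n$ and extending operators by zero, we obtain an embedding into $\fB((5^n)_n)$. Now apply Theorem \ref{ThmModel}(2).
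\end{proof}

\section{The growth of the blocks}\label{SecGrowth}

The goal of this section is to show that the rates in Theorem \ref{ThmModel} cannot be improved by any other embedding.

\begin{theorem}[Theorem \ref{ThmC}]\label{ThmGrowth}
Let $d$ be nondecreasing.
\begin{enumerate}
\item $\fB(d)$ embeds into $M(I)$ if and only if $\log d_n=O(n)$.
\item $\fB(d)$ embeds into $\RC$ if and only if $d_n=O(n)$.
\end{enumerate}
\end{theorem}

We begin with a uniformity lemma. Category arguments of this kind go back to \cite{BF}. We identify $e_n\fB(d)e_n$ with $M_{d_n}$.

\begin{lemma}\label{LemUniform}
Let $\pi\colon\fB(d)\to\cB(\ell^2)$ be a $*$-homomorphism and let $\eps>0$.
\begin{enumerate}
\item If the range of $\pi$ lies in $\cE$, there is $\lambda$ such that $\Phi^\eps_{\pi(a)}(s)\le\lambda s$ for all $s$, all $n$, and all contractions $a\in M_{d_n}$.
\item If the range of $\pi$ lies in $\RC$, there is $N$ such that $\pi(a)$ is within $\eps$ of an $N$-sparse operator for all $n$ and all contractions $a\in M_{d_n}$.
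\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $\cC_k(\eps)$ be the set of operators $b$ with $\Phi_b^\eps(s)\le ks$ for all $s$. In case (2), let it be the set of operators within $\eps$ of a $k$-sparse operator. The contractions in $\cC_k(\eps)$ form a strongly closed set. In case (1) this is Lemma \ref{LemBasic}(1), and in case (2) it follows from the weak operator compactness of bounded sets of $k$-sparse operators. In both cases the difference of two elements of $\cC_k(\eps/2)$ lies in $\cC_{2k}(\eps)$.

For each fixed $n$, norm compactness shows that $\pi$ maps the unit ball of $M_{d_n}$ into some $\cC_k(\eps)$. So if the lemma fails, there are $n_1<n_2<\cdots$ and contractions $a_k\in M_{d_{n_k}}$ with $\pi(a_k)\notin\cC_k(\eps)$. For $T\subseteq\N$, consider the projection
\[r_T=\pi\Big(\sum_{k\in T}e_{n_k}\Big)-\sum_{k\in T}\pi(e_{n_k}),\]
where the sums converge strongly. If $T\cap T'$ is finite, then $r_Tr_{T'}=0$. There is an uncountable almost disjoint family of infinite sets, and $\ell^2$ is separable, so $r_T=0$ for some infinite $T$.

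For $S\subseteq T$ we then have $\pi(\sum_{k\in S}a_k)=\sum_{k\in S}\pi(a_k)$, and this operator depends strongly continuously on $S\in2^T$. By Baire's theorem, there is $j$ such that it lies in $\cC_j(\eps/2)$ for all $S$ in some nonempty open subset of $2^T$. For every large $k\in T$, this open set contains two sets that differ only at $k$. Hence $\pi(a_k)\in\cC_{2j}(\eps)$, which is a contradiction once $k\ge2j$.
\end{proof}

The next lemma carries a vector of small support from each block to the following one. Projecting onto the block at each step keeps the errors from accumulating.

\begin{lemma}\label{LemTransport}
Let $d$ be nondecreasing, let $\pi$ be an embedding of $\fB(d)$ whose range lies in $\cE$, and let $0<\eps<1/2$. Then there are $C$ and unit vectors $w_n$ in the range of $\pi(e_n)$ such that
\[|\pi(a)w_n|_{2\eps\|a\|}\le C^n\qquad\text{for all }n\text{ and all nonzero }a\in M_{d_n}.\]
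\end{lemma}

\begin{proof}
Let $v\in\fB(d)$ be an isometry with $vH_n\subseteq H_{n+1}$ for all $n$. By Lemma \ref{LemUniform}(1), there is $\lambda$ such that $\Phi^{\eps/4}_{\pi(a)}(s)\le\lambda s$ for $a=v$ and for all contractions $a$ in all the $M_{d_n}$.

Choose $w_1$ arbitrarily. Given $w_n$, let $\xi$ be its restriction to its $|w_n|_\eps$ largest entries, and let $\zeta=\pi(e_n)\xi$. Then $1/2\le\|\zeta\|\le1$ and $|\zeta|_{\eps/4}\le\lambda|w_n|_\eps$. By Lemma \ref{LemBasic}(2), $|\pi(v)\zeta|_{\eps/2}\le\lambda^2|w_n|_\eps$. So $w_{n+1}=\pi(v)\zeta/\|\zeta\|$ is a unit vector in the range of $\pi(e_{n+1})$ with $|w_{n+1}|_\eps\le\lambda^2|w_n|_\eps$.

Thus $|w_n|_\eps$ grows at most exponentially. For a contraction $a\in M_{d_n}$, Lemma \ref{LemBasic}(2) gives $|\pi(a)w_n|_{2\eps}\le\lambda|w_n|_\eps$, and the result follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGrowth}]
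The ``if'' parts follow from Theorem \ref{ThmModel}, since $\fJ(d)=\fB(d)$ when $d_n=O(n)$.

Conversely, let $\pi$ be an embedding of $\fB(d)$ into $M(I)$. Its range lies in $\cE$ by Theorem \ref{ThmLinear}. Apply Lemma \ref{LemTransport} with $\eps=1/100$. Fix $n$ and put $s=C^n$. For $a\in M_{d_n}$ let $f(a)=\pi(a)w_n$. The $x$th coordinate of this vector has the form $f_x(a)=\tr(az_x)$, where $z_x\in M_{d_n}$ has trace norm at most $1$.

Let $g\in M_{d_n}$ have independent complex Gaussian entries of variance $1/d_n$. Then $\E g^*g=1$, and $\E\|g\|^2\le10$ by \cite[Theorem 7.3.1]{Ver} and the Gaussian Poincar\'e inequality. Each $f_x(g)$ is a complex Gaussian variable. Its variance is
\[\sigma_x^2=\|z_x\|_2^2/d_n\le1/d_n,\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\sum_x\sigma_x^2=\E\|f(g)\|^2=1$. Let $Y=\{x:\sigma_x^2>\eps^4/s\}$, so that $|Y|\le s/\eps^4$.

Outside some set of at most $s$ points, $f(g)$ has norm at most $2\eps\|g\|$. By the Cauchy--Schwarz inequality on that set,
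\[\sum_{x\notin Y}|f_x(g)|^2\le4\eps^2\|g\|^2+\Big(s\sum_{x\notin Y}|f_x(g)|^4\Big)^{1/2}.\]
Taking expectations and using $\E|f_x(g)|^4=2\sigma_x^4$, we get
\begin{equation}\label{EqTail}
\sum_{x\notin Y}\sigma_x^2\le40\eps^2+\sqrt2\,\eps^2\le(7\eps)^2.
\end{equation}
Hence $1/2\le\sum_{x\in Y}\sigma_x^2\le|Y|/d_n$. So $d_n\le2C^n/\eps^4$, which proves (1).

Now suppose that the range of $\pi$ lies in $\RC$, and take $N$ from Lemma \ref{LemUniform}(2). As in \cite{Oza}, we test sparse approximants against the unitary group. For a unitary $u\in M_{d_n}$, let
\[\kappa_{xy}(u)=\E\big[f_y(g)\overline{f_x(ug)}\big]=\frac{\tr(u^*z_x^*z_y)}{d_n}.\]
By concentration of measure on the unitary group \cite[Theorem 5.17]{Mec}, a Haar unitary satisfies $|\tr(u^*z)|\le t\|z\|_2/\sqrt{d_n}$ outside an event of probability $4e^{-ct^2}$, for any fixed $z$ and an absolute constant $c>0$. Since $\|z_x^*z_y\|_2\le d_n\sigma_x\sigma_y$, a union bound gives an absolute constant $K$ and a unitary $u$ with
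\[|\kappa_{xy}(u)|\le K\sigma_x\sigma_y\sqrt{\log(2|Y|)/d_n}\qquad\text{for all }x,y\in Y.\]
Take an $N$-sparse $b$ with $\|\pi(u)-b\|\le\eps$. Its entries have modulus at most $2$, so
\[\big|\E\langle b\chi_Yf(g),\chi_Yf(ug)\rangle\big|=\Big|\sum_{x,y\in Y}b_{xy}\kappa_{xy}(u)\Big|\le2NK\sqrt{\log(2|Y|)/d_n}.\]
On the other hand, $ug$ has the same law as $g$, and $\E\langle\pi(u)f(g),f(ug)\rangle=1$. By \eqref{EqTail}, the left-hand side above is at least $1-15\eps\ge1/2$. Therefore
\[d_n\le16N^2K^2\log(2C^n/\eps^4)=O(n).\qedhere\]
\end{proof}

\begin{remark}\label{RemOpen}
Two questions remain. First, we do not know whether $M(I)\subseteq\QL$. By Theorem \ref{ThmRigid}, this is the same as asking whether $M(I)$ embeds into $\QL$. Second, it is not known whether every separable \cstar-algebra embeds into $\RC$ \cite{Nis}. Theorem \ref{ThmGrowth}(2) gives a positive answer for the subalgebras of $\fB((n)_n)$. It also shows that the proof of Theorem \ref{ThmUniversal} cannot give the general case, since $\fB((5^n)_n)$ does not embed into $\RC$. It does not produce a separable counterexample, because Lemma \ref{LemUniform} uses uncountably many elements of $\fB(d)$.
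\end{remark}

\end{document}
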